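\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Hd}{H^1_{\rm div}(\Omega)}
\newcommand{\Es}{{\rm E}_{\rm g.st}(\kappa,H)}
\newcommand{\Esurf}{E_{\rm surf}}
\newcommand{\Tb}{\mathcal T^b}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Superconductivity along a magnetic barrier]{A short proof of the
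concentration of superconductivity along a magnetic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assaad, Kachmar and Persson-Sundqvist found the leading term of the
Ginzburg--Landau energy, and the limiting distribution of $|\psi|^4$, for a
planar sample in a strong piecewise constant magnetic field. We give a short
proof of their theorems. It rests on one weighted estimate and on
area-preserving coordinates, and its cut-off functions do not depend on the
Ginzburg--Landau parameter. The barrier and the boundary of the sample are
treated together, and the threshold intensity of the field is included.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A strong magnetic field removes superconductivity from the interior of a
type~II sample, but may leave a superconducting layer at its surface. If the
field jumps across a curve and changes sign there, a second layer can form
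along that curve, the \emph{magnetic barrier}. This was proved by Assaad,
Kachmar and Persson-Sundqvist~\cite{AKP}, who computed the energy of both
layers. The purpose of this paper is to obtain their result by a direct
argument.

\subsection{The functional and the mathematical set-up}
Let $\Omega\subset\R^2$ be a bounded, simply connected domain with smooth
boundary. For $\kappa,H>0$ we write $\nabla_\Ab=\nabla-i\kappa H\Ab$ and
consider the Ginzburg--Landau functional
\begin{equation}\label{eq:GL}
\mathcal E_{\kappa,H}(\psi,\Ab)=\int_\Omega\Big(|\nabla_\Ab\psi|^2
-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx
+\kappa^2H^2\int_\Omega|\curl\Ab-B_0|^2\,dx\,.
\end{equation}
Its infimum over $H^1(\Omega;\C)\times H^1(\Omega;\R^2)$ is denoted by $\Es$.
By gauge invariance, nothing is lost by taking $\Ab$ in
\[
\Hd=\{\Ab\in H^1(\Omega;\R^2):\ \Div\Ab=0\text{ in }\Omega,\
\Ab\cdot\nu=0\text{ on }\partial\Omega\}\,,
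\]
and we always do so. The applied field is of the following kind.

\begin{assumption}\label{ass}~
\begin{enumerate}
\item $\Omega_1,\Omega_2$ are disjoint open sets with
$\Omega_1\cup\Omega_2=\Omega\setminus\Gamma$, where
$\Gamma=\partial\Omega_1\cap\partial\Omega_2$.
\item $\Sigma=\Gamma\cup\partial\Omega$ is a finite union of smooth compact
embedded arcs which meet only at their end points.
\item $B_0=1$ in $\Omega_1$ and $B_0=a$ in $\Omega_2$, with
$a\in[-1,1)\setminus\{0\}$.
\end{enumerate}
\end{assumption}

This covers the piecewise smooth configurations
of~\cite[Assumption~1.1]{AKP}. The transversality of $\Gamma$ and
$\partial\Omega$ required there will not be needed. We put
\[
\Sigma_0=\Gamma\,,\qquad \Sigma_1=\partial\Omega_1\cap\partial\Omega\,,\qquad
\Sigma_2=\partial\Omega_2\cap\partial\Omega\,.
\]

\subsection{Some earlier results}
Let $H=b\kappa$ with $b$ fixed and $\kappa\to+\infty$. For a uniform field,
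the bulk energy was computed by Sandier and Serfaty~\cite{SS} and the surface
energy by Pan~\cite{Pan}. Fournais and Kachmar~\cite{FK} treated the
transition at $b=1$, and Correggi and Rougerie~\cite{CR} identified Pan's
constant with a one-dimensional energy. Helffer and Kachmar~\cite{HK17}
extended the surface asymptotics to H\"older continuous fields.

For step fields, Assaad and Kachmar~\cite{AK16} showed that the bulk term, of
order $\kappa^2$, vanishes once $b\geq1/|a|$. The term of order $\kappa$ was
found in~\cite{AKP} for $b>1/|a|$. That proof constructs minimizers of a model
problem on an infinite strip and estimates their decay. It then compares the
true minimizer with them in cells of size $\kappa^{-3/4}$, using Frenet
coordinates, Agmon estimates and H\"older estimates on $\Ab$, and it relies
on~\cite{HK17} near $\partial\Omega$. The later papers~\cite{As19,As20,AK22}
study the transition to the normal state and the linear model. We know of no
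other proof of the results of~\cite{AKP}.

\subsection{Main results}
To each $\Sigma_j$ corresponds a flat model in the variables $(s,t)$. Set
\[
I_0=\R\,,\quad I_1=I_2=\R_+\,,\qquad
\sigma_0=\mathbf 1_{\R_+}+a\mathbf 1_{\R_-}\,,\quad\sigma_1=1\,,\quad
\sigma_2=a\,,
\]
and let $\Ab_j(s,t)=(-\sigma_j(t)t,0)$ and $D_j=\nabla-i\Ab_j$. The field
$\Ab_j$ is Lipschitz and $\curl\Ab_j=\sigma_j$. Let $\mathcal D^j_R$ be the
space of functions $v$ on $(0,R)\times I_j$ such that $v,D_jv\in L^2$ and
$v=0$ for $s\in\{0,R\}$. Define
\[
\mathcal G_j(v)=\int\Big(b|D_jv|^2-|v|^2+\frac12|v|^4\Big)ds\,dt\,,\qquad
\mathfrak g_j(b,R)=\inf_{v\in\mathcal D_R^j}\mathcal G_j(v)\,.
\]
The barrier energy of~\cite{AKP} and the surface energy of~\cite{Pan} are
\begin{equation}\label{eq:def}
\mathfrak e_a(b)=\lim_{R\to+\infty}\frac{\mathfrak g_0(b,R)}R
\quad(b\geq1/|a|)\,,\qquad
\Esurf(b)=\lim_{R\to+\infty}\frac{\mathfrak g_1(b,R)}R\quad(b\geq1)\,.
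\end{equation}
The existence of these limits is part of Lemma~\ref{lem:model}.

\begin{theorem}[Global asymptotics]\label{thm:global}
Suppose that Assumption~\ref{ass} holds, $b\geq1/|a|$ is fixed and
$H=b\kappa$. Put
\[
E^{\rm L}_a(b)=b^{-\frac12}\Big(|\Gamma|\,\mathfrak e_a(b)
+|\Sigma_1|\,\Esurf(b)+|\Sigma_2|\,|a|^{-\frac12}\Esurf(b|a|)\Big).
\]
Then, for any minimizers $(\psi,\Ab)$ of~\eqref{eq:GL}, as $\kappa\to+\infty$,
\[
\Es=E^{\rm L}_a(b)\kappa+o(\kappa)\,,\qquad
\int_\Omega|\psi|^4\,dx=-2E_a^{\rm L}(b)\kappa^{-1}+o(\kappa^{-1})\,.
\]
\end{theorem}

With $ds$ denoting arc length, introduce the non-negative measure
\[
\Tb=-2b^{-\frac12}\Big(\mathfrak e_a(b)\,ds|_{\Gamma}
+\Esurf(b)\,ds|_{\Sigma_1}+|a|^{-\frac12}\Esurf(b|a|)\,ds|_{\Sigma_2}\Big),
\]
whose total mass is $-2E_a^{\rm L}(b)$.

\begin{theorem}[Local asymptotics]\label{thm:local}
Under the same hypotheses, for every continuous function $\varphi$ on $\R^2$,
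\[
\lim_{\kappa\to+\infty}\kappa\int_\Omega|\psi|^4\varphi\,dx
=\int\varphi\,d\Tb\,.
\]
\end{theorem}

\begin{rem}
For $b>1/|a|$ these are Theorems~1.5 and~1.7 of~\cite{AKP}. The value
$b=1/|a|$ is excluded there, and needs no separate argument here. On the way
to its main theorems, \cite{AKP} also obtains estimates in individual cells of
size $\kappa^{-3/4}$. We neither use nor recover those.
\end{rem}

\emph{Discussion of the proof.}
Three observations make the proof short.
\begin{itemize}
\item Testing the equation for $\psi$ against $\dist(\cdot,\Sigma)^2\psi$
gives $\|\psi\|_2^2=\mathcal O(\kappa^{-1})$. This is enough to replace $\Ab$
by the applied potential in all of $\Omega$ at once.
\item A shear flattens an arc of $\Sigma$ and preserves area. It therefore
turns the applied field \emph{exactly} into the model field. Only the metric
changes, by a factor close to $1$, so we can work on arcs of fixed length
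instead of shrinking cells.
\item The limits in~\eqref{eq:def} are infima over $R$. This gives the lower
bound for the energy, and any fixed competitor can be repeated periodically
for the upper bound. No minimizer of a model problem, and no rate of
convergence in~\eqref{eq:def}, is needed.
\end{itemize}

Several ingredients are borrowed. Polynomial weights were combined with
inequality~\eqref{eq:Landau} and the Cauchy--Schwarz inequality by
Pan~\cite{Pan} for the model problem; see also~\cite[Section~3.3]{AKP}. We
apply this device to the full functional, in the spirit of the weak decay
estimates of Bonnaillie-No\"el and Fournais~\cite{BF}.
Identity~\eqref{eq:id}, its use in bounding $|\psi|^4$ locally, and the
control of $\Ab$ in $L^4$ are standard~\cite{FH,FK,HK17}. Local asymptotics
are deduced from local upper bounds and the total mass in~\cite{HK15,AK16}.
The existence of the limits~\eqref{eq:def} is Fekete's subadditivity argument.

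\subsection{Notation}
\begin{itemize}
\item[]
\item Constants $C$ depend only on $a$, $b$, $\Omega_1$ and $\Omega_2$, and
$\|\cdot\|_p$ is the $L^p$ norm.
\item $|\cdot|$ denotes the length of a curve or the area of a planar set.
\item $\rho(x)=\dist(x,\Sigma)$ and
$\eps=(\kappa H)^{-1/2}=b^{-1/2}\kappa^{-1}$.
\item $(\psi,\Ab)$ is a minimizer of~\eqref{eq:GL} for $H=b\kappa$, and
$\mu_\kappa$ is the measure $\kappa|\psi|^4\mathbf 1_\Omega\,dx$.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:prel} contains the estimates on minimizers,
Section~\ref{sec:model} treats the flat models, and Section~\ref{sec:shear}
introduces the coordinates. In Section~\ref{sec:local} we show that every
limit of $\mu_\kappa$ is at most $\Tb$. A trial state completes the proof in
Section~\ref{sec:main}. The appendix, on which the proof does not depend,
recovers the qualitative properties of $\mathfrak e_a$ and $\Esurf$.

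\section{Preliminaries}\label{sec:prel}

\subsection{Standard facts}
We use three textbook results, none of which is specific to step fields.
\begin{enumerate}
\item For $B_0\in L^2(\Omega)$, the functional~\eqref{eq:GL} has minimizers in
$H^1(\Omega;\C)\times\Hd$, and they satisfy $|\psi|\leq1$
\cite[Chapter~10, in particular Proposition~10.3.1]{FH}.
\item The map $\curl:\Hd\to L^2(\Omega)$ is an isomorphism
\cite[Appendix~D]{FH}. Hence there is $\Fb\in\Hd$ with $\curl\Fb=B_0$, and the
embedding $H^1\subset L^4$ gives
\begin{equation}\label{eq:curl}
\|\Ab-\Fb\|_4\leq C\|\curl\Ab-B_0\|_2\,.
\end{equation}
\item If $U$ is a bounded Lipschitz domain, $\mathbf a\in H^1(U;\R^2)$ and
$u\in H^1_0(U)$, then
\begin{equation}\label{eq:Landau}
\int_U|(\nabla-i\mathbf a)u|^2\,dx\geq
\Big|\int_U(\curl\mathbf a)\,|u|^2\,dx\Big|\,.
\end{equation}
For smooth data this is~\cite[Lemma~1.4.1]{FH}. It extends by density, because
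$H^1\subset L^4$.
\end{enumerate}
The energy in the applied potential will be written
\[
\mathcal E_0(u;D)=\int_D\Big(|\nabla_\Fb u|^2-\kappa^2|u|^2
+\frac{\kappa^2}2|u|^4\Big)dx\,.
\]
Thus $\Es\leq\mathcal E_0(u;\Omega)$ for all $u\in H^1(\Omega)$, and in
particular $\Es\leq0$.

The set $\Sigma$ is a finite union of rotated graphs of $1$-Lipschitz
functions. The $t$-neighbourhood of such a graph has vertical sections of
length at most $4t$. Therefore
\begin{equation}\label{eq:area}
|B(p,r)\cap\{\rho<t\}|\leq Crt\qquad(p\in\R^2,\ r,t>0)\,.
\end{equation}
In particular $|\Omega\cap\{\rho<t\}|\leq Ct$, and so
\begin{equation}\label{eq:weight}
\int_\Omega\frac{dx}{1+\kappa^2\rho^2}
=\int_0^\infty\frac{2\kappa^2t}{(1+\kappa^2t^2)^2}\,
|\Omega\cap\{\rho<t\}|\,dt\leq\frac C\kappa\,.
\end{equation}

\subsection{A priori estimates}
Let $f$ be a real Lipschitz function. The first variation of~\eqref{eq:GL} at
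$\psi$ in the direction $f^2\psi$ vanishes. Since
$\operatorname{Re}\big(\nabla_\Ab\psi\cdot\overline{\nabla_\Ab(f^2\psi)}\big)
=|\nabla_\Ab(f\psi)|^2-|\nabla f|^2|\psi|^2$, this means that
\begin{equation}\label{eq:id}
\int_\Omega\Big(|\nabla_\Ab(f\psi)|^2-\kappa^2f^2|\psi|^2
+\kappa^2f^2|\psi|^4\Big)dx=\int_\Omega|\nabla f|^2|\psi|^2\,dx\,.
\end{equation}
Put $h=\curl\Ab-B_0$. The choice $f=1$ gives
\begin{equation}\label{eq:energy}
\Es=-\frac{\kappa^2}2\|\psi\|_4^4+b^2\kappa^4\|h\|_2^2\,.
\end{equation}

\begin{proposition}\label{prop:apriori}
If $b\geq1/|a|$, then
\[
\int_\Omega\Big(|\psi|^2+(1+\kappa^2\rho^2)|\psi|^4\Big)dx\leq\frac C\kappa\,,
\qquad\|\nabla_\Ab\psi\|_2^2\leq C\kappa\,,\qquad
\|\Ab-\Fb\|_4\leq C\kappa^{-\frac32}\,.
\]
\end{proposition}

\begin{proof}
Let $M=\|\psi\|_2^2$. From~\eqref{eq:id} with $f=1$, and
from~\eqref{eq:energy} with $\Es\leq0$, we get
\begin{equation}\label{eq:M}
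\|\psi\|_4^4\leq M\,,\qquad\|\nabla_\Ab\psi\|_2^2\leq\kappa^2M\,,\qquad
b^2\kappa^2\|h\|_2^2\leq M\,.
\end{equation}
For $j=1,2$ we have $\partial\Omega_j\subset\Sigma$, so
$\mathbf 1_{\Omega_j}\rho$ is Lipschitz and
$\mathbf 1_{\Omega_j}\rho\psi\in H^1_0(\Omega)$. Apply~\eqref{eq:Landau} to
these two functions, with $\mathbf a=b\kappa^2\Ab$, and add. Since $B_0$ is
constant on each $\Omega_j$ and $b|B_0|\geq1$,
\[
\|\nabla_\Ab(\rho\psi)\|_2^2\geq
\kappa^2\int_\Omega(1-b|h|)\,\rho^2|\psi|^2\,dx\,.
\]
Insert this in~\eqref{eq:id} with $f=\rho$. As $|\nabla\rho|\leq1$,
\begin{align*}
\kappa^2\int_\Omega\rho^2|\psi|^4\,dx
&\leq M+\kappa^2\int_\Omega b|h|\,\rho^2|\psi|^2\,dx\\
&\leq M+\frac{\kappa^2}2\int_\Omega\rho^2|\psi|^4\,dx
+\frac{b^2\kappa^2}2\int_\Omega\rho^2h^2\,dx\,.
\end{align*}
By~\eqref{eq:M} and the boundedness of $\rho$ on $\Omega$, it follows that
\begin{equation}\label{eq:wM}
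\int_\Omega(1+\kappa^2\rho^2)|\psi|^4\,dx\leq CM\,.
\end{equation}
The Cauchy--Schwarz inequality and~\eqref{eq:weight} now give
\[
M^2\leq\int_\Omega(1+\kappa^2\rho^2)|\psi|^4\,dx
\int_\Omega\frac{dx}{1+\kappa^2\rho^2}\leq\frac{CM}\kappa\,.
\]
Hence $M\leq C/\kappa$, and the assertions follow from~\eqref{eq:M},
\eqref{eq:wM} and~\eqref{eq:curl}.
\end{proof}

The first consequence removes $\Ab$ from the problem.

\begin{corollary}\label{cor:cut}
Fix $f\in C_c^\infty(\R^2)$ with $0\leq f\leq1$. As $\kappa\to+\infty$,
\[
\|\nabla_\Fb(f\psi)\|_2^2\leq C\kappa+o(\kappa)\,,\qquad
\mathcal E_0(f\psi;\Omega)\leq-\frac\kappa2\int f^2\,d\mu_\kappa+o(\kappa)\,,
\]
where $C$ does not depend on $f$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:apriori},
$\|\nabla_\Ab(f\psi)\|_2\leq C\kappa^{1/2}+o(1)$ and
\[
\|\nabla_\Fb(f\psi)-\nabla_\Ab(f\psi)\|_2
\leq b\kappa^2\|\Ab-\Fb\|_4\|\psi\|_4\leq C\kappa^{1/4}\,.
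\]
Thus $\|\nabla_\Fb(f\psi)\|_2^2=\|\nabla_\Ab(f\psi)\|_2^2+o(\kappa)$, which
gives the first bound. With~\eqref{eq:id} it also gives
\[
\mathcal E_0(f\psi;\Omega)
=\kappa^2\int_\Omega\Big(\frac{f^4}2-f^2\Big)|\psi|^4\,dx+o(\kappa)\,,
\]
and the second bound follows from $f^4\leq f^2$.
\end{proof}

\subsection{Concentration of the order parameter}
The measures $\mu_\kappa$ are carried by $\overline\Omega$ and have bounded
mass. Every sequence $\kappa\to+\infty$ therefore has a subsequence along
which they converge weakly, that is, against continuous functions. We call any
such limit a \emph{limit measure}.

\begin{corollary}\label{cor:atoms}
Every limit measure $\mu$ is carried by $\Sigma$ and has no atoms.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:apriori} gives
$\mu_\kappa(\{\rho\geq T/\kappa\})\leq CT^{-2}$ for all $T>0$. Taking
$T=\kappa t$, we find $\mu(\{\rho>t\})=0$ for every $t>0$. Next, $|\psi|\leq1$
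and~\eqref{eq:area} give $\mu_\kappa(B(p,r))\leq CrT+CT^{-2}$. The ball is
open, so $\mu$ obeys the same bound. Let $r\to0$ and then $T\to+\infty$.
\end{proof}

\section{Reduced Ginzburg--Landau Energies}\label{sec:model}

\begin{lemma}\label{lem:model}
Let $j\in\{0,1,2\}$ and suppose that $b|\sigma_j|\geq1$.
\begin{enumerate}
\item The infimum $\mathfrak g_j(b,R)$ may be taken over functions of bounded
support.
\item The limit $e_j(b)=\lim_{R\to+\infty}\mathfrak g_j(b,R)/R$ exists, lies in
$(-\infty,0]$, and satisfies
\begin{equation}\label{eq:model}
\mathcal G_j(v)\geq R\,e_j(b)\qquad(R>0,\ v\in\mathcal D^j_R)\,.
\end{equation}
\item $e_0(b)=\mathfrak e_a(b)$, $e_1(b)=\Esurf(b)$ and
$e_2(b)=|a|^{-1/2}\Esurf(b|a|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. If $\mathcal G_j(v)$
is finite, then $\mathcal G_j(\chi(t/n)v)\to\mathcal G_j(v)$ by dominated
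convergence.

(2) Let $v\in\mathcal D_R^j$ have bounded support and put
$\theta(t)=\min(|t|,\pi/2)$. Then
\[
|D_jv|^2+\theta'^2|v|^2=|D_j(v\sin\theta)|^2+|D_j(v\cos\theta)|^2\,.
\]
The function $v\sin\theta$ vanishes on $t=0$. Using~\eqref{eq:Landau} on each
side of this line, we get $b\|D_j(v\sin\theta)\|_2^2\geq\|v\sin\theta\|_2^2$.
Consequently
\[
\mathcal G_j(v)\geq\int_{\{|t|<\pi/2\}}\Big(\frac12|v|^4-(1+b)|v|^2\Big)ds\,dt
\geq-\frac\pi2(1+b)^2R\,.
\]
Since $\mathcal G_j(0)=0$, the number $\inf_{R>0}\mathfrak g_j(b,R)/R$ lies in
$(-\infty,0]$. The functional is invariant under translations in $s$. Placing
copies of a competitor side by side and extending by zero, we obtain
$\mathfrak g_j(b,R')\leq\lfloor R'/R\rfloor\,\mathfrak g_j(b,R)$. Thus
$\limsup_{R'\to+\infty}\mathfrak g_j(b,R')/R'\leq\mathfrak g_j(b,R)/R$ for
every $R$. So the limit exists and equals the infimum, which
proves~\eqref{eq:model}.

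(3) The first two identities are definitions. For the third, write
$v(y)=w(|a|^{1/2}y)$ if $a>0$ and $v(y)=\overline{w}(|a|^{1/2}y)$ if $a<0$.
This gives $\mathfrak g_2(b,R)=|a|^{-1}\mathfrak g_1(b|a|,|a|^{1/2}R)$.
\end{proof}

From now on $b\geq1/|a|$ and $e_j=e_j(b)$. In this notation,
\[
E_a^{\rm L}(b)=b^{-\frac12}\sum_{j=0}^2e_j|\Sigma_j|\,,\qquad
\Tb=-2b^{-\frac12}\sum_{j=0}^2e_j\,ds|_{\Sigma_j}\,.
\]

\section{The Shear Coordinates}\label{sec:shear}

Let $0<\delta<1$. In some positively oriented orthonormal coordinate system,
consider
\[
\Phi(s,t)=(s,\,t+g(s))\,,\qquad Q=\Phi\big((0,L)\times(-r,r)\big)\,,
\]
where $g$ is smooth on $[0,L]$ and $|g'|\leq\delta$. Let $Q^\pm$ be the parts
of $Q$ where $\pm t>0$. We call $Q$ a \emph{$\delta$-box of type $j$ and width
$L$} if $Q\cap\Sigma=\Phi((0,L)\times\{0\})$ and
\[
\begin{cases}
Q^+\subset\Omega_1\,,\quad Q^-\subset\Omega_2&\text{when }j=0\,,\\
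Q^+\subset\Omega_j\,,\quad Q^-\subset\R^2\setminus\overline\Omega
&\text{when }j=1,2\,.
\end{cases}
\]
The arc $Q\cap\Sigma$ then lies in $\Sigma_j$ and misses the other two sets
$\Sigma_k$, so that
\begin{equation}\label{eq:length}
\Tb(Q)=-2b^{-\frac12}e_j\,|Q\cap\Sigma|\,,\qquad
L\leq|Q\cap\Sigma|\leq(1+\delta)L\,.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $m$ be a finite Borel measure on $\Sigma$ without atoms, and let
$U\subset\Sigma$ be relatively open. There are finitely many disjoint
$\delta$-boxes $Q_i$ such that $Q_i\cap\Sigma\subset U$ and
$m(U\setminus\bigcup_iQ_i)\leq\delta$.
\end{lemma}

\begin{proof}
Remove a finite set from $\Sigma$, including the end points in
Assumption~\ref{ass}, so that each remaining component is a rotated graph of
slope at most $\delta$. What is left of $U$ has measure $m(U)$ and is a
countable disjoint union of open arcs. Finitely many disjoint compact subarcs
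carry all of this measure except at most $\delta$. Each of them is at positive
distance from the others, and from the part of $\Sigma$ outside its own graph.
For small $r$, the corresponding sets $Q_i$ are thus disjoint and meet
$\Sigma$ only along $t=0$.

Each half $Q_i^\pm$ is connected and misses $\Sigma$, so it lies in
$\Omega_1$, $\Omega_2$ or $\R^2\setminus\overline\Omega$. If $Q_i$ meets
$\Gamma$, both $\Omega_1$ and $\Omega_2$ occur. If it meets $\partial\Omega$,
the exterior and one $\Omega_j$ occur. After rotating the coordinates by $\pi$
if necessary, $Q_i$ is a $\delta$-box.
\end{proof}

\begin{lemma}\label{lem:shear}
Let $Q$ be a $\delta$-box of type $j$, and let $V$ be the rectangle
$\Phi^{-1}(Q\cap\Omega)$. There is a real function $\omega\in H^2(V)$ such
that the relation
\begin{equation}\label{eq:uv}
u(\Phi(z))=e^{i\omega(z)/\eps^2}\,v(z/\eps)\qquad(z\in V)
\end{equation}
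defines a bijection between $u\in H^1(Q\cap\Omega)$ and
$v\in H^1(\eps^{-1}V)$, for which
\begin{equation}\label{eq:compare}
\big|\mathcal E_0(u;Q\cap\Omega)-b^{-1}\mathcal G_j(v)\big|
\leq3\delta\min\big(\|\nabla_\Fb u\|_2^2,\ \|D_jv\|_2^2\big)\,.
\end{equation}
All integrals are taken over $Q\cap\Omega$ for $u$ and over $\eps^{-1}V$ for
$v$.
\end{lemma}

\begin{proof}
Let $J=\left(\begin{smallmatrix}1&0\\g'&1\end{smallmatrix}\right)$ be the
Jacobian matrix of $\Phi$. Then $\det J=1$ and $\|J^{\pm1}\|\leq1+\delta$. The
pull-back $\tilde\Fb=J^{T}(\Fb\circ\Phi)$ belongs to $H^1(V;\R^2)$, and
\[
\curl\tilde\Fb=(\det J)\,B_0\circ\Phi=\sigma_j=\curl\Ab_j\,.
\]
As $V$ is a rectangle, $\tilde\Fb=\Ab_j+\nabla\omega$ for some
$\omega\in H^2(V)$. Multiplication by $e^{\pm i\omega/\eps^2}$ preserves
$H^1(V)$, because $\nabla\omega\in L^4$ and $H^1\subset L^4$.
So~\eqref{eq:uv} is a bijection.

Since $\kappa H=\eps^{-2}$ and $\Ab_j(z)=\eps\Ab_j(z/\eps)$, the chain rule
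gives
\[
J^T(\nabla_\Fb u)(\Phi(z))=\eps^{-1}e^{i\omega(z)/\eps^2}(D_jv)(z/\eps)\,.
\]
Hence each of $\|\nabla_\Fb u\|_2^2$ and $\|D_jv\|_2^2$ is at most
$(1+\delta)^2\leq1+3\delta$ times the other. The remaining terms agree
exactly, since
$\kappa^2\|u\|_p^p=\kappa^2\eps^2\|v\|_p^p=b^{-1}\|v\|_p^p$ for $p=2,4$.
\end{proof}

\section{Local Estimates}\label{sec:local}

\begin{proposition}\label{prop:local}
Every limit measure $\mu$ satisfies $\mu\leq\Tb$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:atoms} and outer regularity, it is enough to prove that
$\mu(U)\leq\Tb(U)$ for relatively open $U\subset\Sigma$. Fix $\delta$ and take
the boxes $Q_i$ of Lemma~\ref{lem:cover} for $m=\mu$. Fix also
$f\in C_c^\infty(\bigcup_iQ_i)$ with $0\leq f\leq1$.

Suppose that $Q_i$ has type $j$ and width $L_i$, and let $v_i$ correspond to
$f\psi|_{Q_i\cap\Omega}$ under~\eqref{eq:uv}. Extended by zero, $v_i$ belongs
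to $\mathcal D^j_{L_i/\eps}$. By~\eqref{eq:model}, \eqref{eq:length} and
$e_j\leq0$,
\[
b^{-1}\mathcal G_j(v_i)\geq\kappa b^{-\frac12}e_jL_i
\geq-\frac\kappa2\,\Tb(Q_i)\,.
\]
We apply~\eqref{eq:compare} and sum over $i$ to obtain
\[
\mathcal E_0(f\psi;\Omega)\geq-\frac\kappa2\,\Tb(U)
-3\delta\|\nabla_\Fb(f\psi)\|_2^2\,.
\]
Corollary~\ref{cor:cut} then gives
$\int f^2\,d\mu_\kappa\leq\Tb(U)+C\delta+o(1)$, with $C$ independent of $f$
and $\delta$. Pass to the limit in $\kappa$, and then take the supremum over
$f$. The result is
\[
\mu(U)-\delta\leq\mu\Big(\bigcup_iQ_i\Big)\leq\Tb(U)+C\delta\,.
\]
Finally let $\delta\to0$.
\end{proof}

\section{Proof of Main Results}\label{sec:main}

\subsection{Energy upper bound}
We claim that
\begin{equation}\label{eq:upper}
\limsup_{\kappa\to+\infty}\kappa^{-1}\Es\leq E_a^{\rm L}(b)\,.
\end{equation}
Fix $R>0$ and three functions $w_j\in\mathcal D^j_R$, $j=0,1,2$, of bounded
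support. Then fix $\delta$, and take the boxes $Q_i$ of Lemma~\ref{lem:cover}
for $U=\Sigma$ and $m=ds$.

If $Q_i$ has type $j$ and width $L_i$, let $v_i$ consist of
$N_i=\lfloor L_i/(\eps R)\rfloor$ adjacent translates of $w_j$, extended by
zero. For large $\kappa$ it vanishes outside the rectangle $\eps^{-1}V$
associated with $Q_i$. Its trace is zero on the sides of that rectangle,
except on the side $t=0$ when $j\neq0$. The function $u_i$ given
by~\eqref{eq:uv} therefore extends by zero to an element of $H^1(\Omega)$. The
boxes are disjoint, so~\eqref{eq:compare} yields
\[
\Es\leq\mathcal E_0\Big(\sum_iu_i;\Omega\Big)
\leq\sum_{j=0}^2\ \sum_{Q_i\text{ of type }j}
N_i\Big(b^{-1}\mathcal G_j(w_j)+3\delta\|D_jw_j\|_2^2\Big).
\]
As $\kappa\to+\infty$, we have $N_i/\kappa\to b^{1/2}L_i/R$.
By~\eqref{eq:length}, the total width of the boxes of type $j$ lies between
$(|\Sigma_j|-\delta)/(1+\delta)$ and $|\Sigma_j|$. Letting first
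$\kappa\to+\infty$ and then $\delta\to0$, we find
\[
\limsup_{\kappa\to+\infty}\kappa^{-1}\Es
\leq b^{-\frac12}\sum_{j=0}^2|\Sigma_j|\,\frac{\mathcal G_j(w_j)}R\,.
\]
Take the infimum over the $w_j$ and let $R\to+\infty$. By
Lemma~\ref{lem:model}, this proves~\eqref{eq:upper}.

\subsection{Proof of Theorems~\ref{thm:global} and~\ref{thm:local}}
Take any sequence $\kappa\to+\infty$ and any corresponding minimizers, and
pass to a subsequence along which $\mu_\kappa$ converges weakly to some $\mu$.
By~\eqref{eq:energy}, $\kappa^{-1}\Es\geq-\frac12\mu_\kappa(\overline\Omega)$.
Together with Proposition~\ref{prop:local} and~\eqref{eq:upper}, this gives,
along the subsequence,
\[
E_a^{\rm L}(b)=-\frac12\Tb(\overline\Omega)\leq-\frac12\mu(\overline\Omega)
\leq\liminf\frac{\Es}\kappa\leq\limsup\frac{\Es}\kappa\leq E_a^{\rm L}(b)\,.
\]
Equality holds throughout. In particular the non-negative measure $\Tb-\mu$
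has mass zero, so $\mu=\Tb$. The limits do not depend on the sequence or on
the minimizers chosen. Hence $\kappa^{-1}\Es\to E_a^{\rm L}(b)$ and
$\mu_\kappa\to\Tb$ weakly as $\kappa\to+\infty$. This proves
Theorem~\ref{thm:local} and the energy formula in Theorem~\ref{thm:global}.
The formula for $\int_\Omega|\psi|^4\,dx$ is the case $\varphi=1$. \qed

\appendix
\section{Some Properties of the Limit Energies}

For completeness we derive the properties of $\mathfrak e_a$ and $\Esurf$ by
which~\cite{AKP} interprets the theorems. They also show that~\eqref{eq:def}
agrees with the convention of setting $\mathfrak e_a=0$ for $a>0$, and
$\Esurf(b)=0$ for $b\geq\Theta_0^{-1}$.

Let $\lambda_j$ be the infimum of $\|D_jv\|_2^2/\|v\|_2^2$ over non-zero
$v\in H^1(\R\times I_j)$ of bounded support. Then $\lambda_0$ is the bottom
$\beta_a$ of the spectrum of the step operator, and $\lambda_1$ is the
de\,Gennes constant $\Theta_0$.

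\begin{proposition}
On the interval of $b$ where $b|\sigma_j|\geq1$, the function $e_j$ is
non-decreasing and continuous, and $e_j(b)=0$ if and only if
$b\lambda_j\geq1$. Moreover, $\beta_a\geq a$ for $a>0$, and $\beta_a<|a|$ for
$a<0$.
\end{proposition}

\begin{proof}
We have $e_j(b)=\inf_{R,v}\mathcal G_j(v)/R$, an infimum of non-decreasing
affine functions of $b$. So $e_j$ is non-decreasing, concave and upper
semicontinuous. Being finite, it is continuous, also at the left end point.

If $b\lambda_j\geq1$, then $\mathcal G_j\geq0$ and $e_j(b)=0$. If
$b\lambda_j<1$, some $v$ of bounded support has $b\|D_jv\|_2^2<\|v\|_2^2$. A
small multiple of a translate of $v$ has negative energy in some
$\mathcal D_R^j$, and~\eqref{eq:model} gives $e_j(b)<0$.

For $a>0$, the bound $\beta_a\geq a$ follows from~\eqref{eq:Landau}. For $a<0$
we use a trial function with an exponential tail, as
in~\cite[Section~2.4]{AKP}, but an explicit one. Let $\phi(t)=e^{-t+at^2/2}$
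for $t<0$ and $\phi(t)=e^{-t}$ for $t\geq0$. Then $\phi\in C^1(\R)$ and
$-\phi''+(at-1)^2\phi=|a|\phi$ for $t<0$. Integrating by parts,
\[
\int_\R\Big(\phi'^2+\big((\sigma_0t-1)^2-|a|\big)\phi^2\Big)dt
=\int_0^\infty(t^2-2t-|a|)e^{-2t}\,dt=-\frac14-\frac{|a|}2<0\,.
\]
With $\chi$ as in the proof of Lemma~\ref{lem:model} and $n$ large, the
function $\chi(s/n)\chi(t/n)e^{-is}\phi(t)$ shows that $\beta_a<|a|$.
\end{proof}

\end{document}
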